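\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Non-monotonicity of order in quantum Heisenberg ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Griffiths' inequalities, an ordered Ising ferromagnet stays ordered when it is cooled and when bonds are added to it. The second of these inequalities has long been known to fail for the quantum Heisenberg ferromagnet, which leaves the question of whether its two consequences survive. We show that neither does. In every dimension \(d\geq 3\), we construct periodic spin-\(1/2\) Heisenberg ferromagnets of finite range which gain and lose their spontaneous magnetization any prescribed number of times on cooling. We also show that adding ferromagnetic bonds can lower the Curie temperature by any factor less than three.
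\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The correlations of an Ising ferromagnet increase with every coupling constant~\cite{griffiths}, and the same is true for the classical XY model~\cite{ginibre}. These models therefore have a single \emph{Curie temperature} separating order from disorder, and this temperature can only go up when bonds are added. For the quantum Heisenberg ferromagnet, Hurst and Sherman~\cite{hs} found that the corresponding inequality fails on a chain of three spins. Such an example says nothing about phase transitions. In the survey~\cite{blu}, it is recorded as an open question whether monotonicity can still be established for this model in a suitable setting (see~\cite{miyao} for other work on quantum Griffiths inequalities). Now that the model is known to order at low temperature~\cite{oai1,oai2}, the most natural such setting is that of the phase diagram, and this is the one we consider.

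We begin by fixing the model. A \emph{finite ferromagnet} consists of a finite set \(V\) of spins and the operator
\[
H=-\sum_{\{i,j\}\subseteq V}J_{ij}\,\sigma_i\cdot\sigma_j,\qquad J_{ij}\geq 0,
\]
on \((\mathbb{C}^2)^{\otimes V}\), where \(\sigma_i=(\sigma_i^1,\sigma_i^2,\sigma_i^3)\) are the Pauli matrices at \(i\). Its \emph{total spin} is \(M=\sum_i\sigma_i\).

\begin{definition}
A \emph{periodic ferromagnet} in dimension \(d\) consists of a finite set \(F\) and couplings \(J_{ij}\geq0\) between the elements of \(\Z^d\times F\) which are invariant under the translations of \(\Z^d\), have finite range and form a connected graph.
\end{definition}

By laying out the copies of \(F\) along the first axis, one can equally well regard this as a model with one spin \(1/2\) at each site of \(\Z^d\) and periodic couplings of finite range. For a cube \(\Lambda\subseteq\Z^d\), let \(H_\Lambda\) be the finite ferromagnet on \(\Lambda\times F\), and let \(\langle\cdot\rangle_{\Lambda,\beta}\) be its Gibbs state at inverse temperature \(\beta\). The pressure and the spontaneous magnetization are
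\[
\psi(\beta,h)=\lim_{\Lambda\uparrow\Z^d}\frac{1}{|\Lambda|}\log\Tr e^{-\beta H_\Lambda+hM^3}
\qquad\text{and}\qquad
m^*(\beta)=\lim_{h\downarrow0}\frac{\psi(\beta,h)-\psi(\beta,0)}{h}.
\]

\begin{definition}
A periodic ferromagnet is \emph{ordered} at \(\beta\) if \(m^*(\beta)>0\). It is \emph{paramagnetic} at \(\beta\) if \(m^*(\beta)=0\) and \(\langle\sigma^3_{(x,a)}\sigma^3_{(y,b)}\rangle_{\Lambda,\beta}\) decays exponentially in \(|x-y|\), uniformly in \(\Lambda\).
\end{definition}

The problem above can now be split into two questions. Suppose that a periodic ferromagnet is ordered at \(\beta\).
\begin{enumerate}
\item Must it be ordered at every \(\beta'>\beta\)?
\item Must it remain ordered at \(\beta\) if its couplings are increased?
\end{enumerate}
Our first result answers (1) in the negative. In fact, within a range of temperatures of ratio less than three, every finite pattern of order and disorder occurs.

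\begin{theorem}\label{thm:pattern}
Let \(d\geq3\), let \(0<\beta_1<\dots<\beta_s<3\beta_1\) and let \(I\subseteq\{1,\dots,s\}\). Then there is a periodic ferromagnet in dimension \(d\) which is
\begin{enumerate}
\item[(i)] ordered at \(\beta_i\) for every \(i\in I\), and
\item[(ii)] paramagnetic at \(\beta_i\) for every \(i\notin I\).
\end{enumerate}
\end{theorem}

Loss of order on cooling is familiar from magnets with competing interactions~\cite{vlo}, and non-monotone phase diagrams are known for hard-core models on suitable graphs~\cite{bhw}. In Theorem~\ref{thm:pattern} there is no competition, since a fully aligned state minimizes every term of the Hamiltonian. The cause is instead the following quantum effect.

\begin{example}\label{ex:third}
Let \(o\) be a spin of a finite ferromagnet, and measure its response to a field by
\[
\chi=\partial_z^2\log\Tr e^{-\beta H+z\sigma_o^3}\big|_{z=0}.
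\]
If \(o\) has no neighbours, then \(\chi=1\). Suppose instead that \(o\) is one of \(k\) spins, every two of which are coupled with strength \(J\). As \(\beta J\to\infty\), only the ground states contribute (see~\eqref{eq:duhamel} below). They form a multiplet on which \(\sigma_o^3\) compresses to \(M^3/k\), and \(M^3\) takes the values \(-k,-k+2,\dots,k\). Hence \(\chi\to(k+2)/(3k)\). Binding a spin to a large magnet thus takes away about two thirds of its ability to pass on order. For a classical unit vector, the analogous quantity is \(1/3\) whatever the couplings are.
\end{example}

The same effect gives a negative answer to (2). Write \(\beta_c(J)\) for the infimum of those \(\beta\) at which \(J\) is ordered.

\begin{theorem}\label{thm:bonds}
Let \(d\geq3\) and \(1<\theta<3\). Then there are periodic ferromagnets \(J\) and \(J'\) on the same set \(\Z^d\times F\), with \(J_{ij}\leq J'_{ij}\) for all \(i\) and \(j\), such that
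\begin{enumerate}
\item[(i)] \(J\) is ordered at \(\beta=1\), and
\item[(ii)] \(J'\) is paramagnetic at every \(\beta\in(0,\theta]\).
\end{enumerate}
In particular, \(\beta_c(J')\geq\theta\beta_c(J)\).
\end{theorem}

Both theorems are proved by placing a large finite ferromagnet on each edge of \(\Z^d\) and letting it interact with its surroundings through its total spin only. Its internal couplings then do nothing but set the distribution of the length of this spin. The hardest step is to show that the lattice orders when the length is large. Here we follow the scheme of~\cite{oai1}, from which we take the pin inequality, the determinant identity behind Lemma~\ref{lem:chain}, and the idea of a downward induction over pins with sparse test sets. The theorems of~\cite{oai1,oai2} concern a fixed spin as \(\beta\to\infty\). Our spins have random lengths and are very weakly coupled, so those theorems do not apply, and we give a complete argument.

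Section~\ref{sec:finite} constructs the finite ferromagnets. Section~\ref{sec:lattice} assembles them into a lattice model and treats its paramagnetic phase. Sections~\ref{sec:pins} and~\ref{sec:hardy} contain the tools needed for the ordered phase, which is established in Section~\ref{sec:order}. The two theorems are deduced in Section~\ref{sec:proofs}.

\section{The total spin of a finite ferromagnet}\label{sec:finite}

The aim of this section is Proposition~\ref{prop:switch}, which is a version of Theorem~\ref{thm:pattern} for sequences of finite systems.

If \(U_\pi\) denotes the operator that permutes tensor factors according to \(\pi\), then \(\sigma_i\cdot\sigma_j=2U_{(ij)}-1\). Up to an additive constant, \(-H\) is therefore the generator of a symmetric exclusion process, and it commutes with \(M\) whatever the couplings are (for this classical fact in terms of adding and removing particles, see~\cite[Section~3]{forsstrom}). Define the \emph{length} \(\ell\in\{0,\dots,|V|\}\) by \(M\cdot M=\ell(\ell+2)\). Then
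\begin{equation}\label{eq:decomp}
(\mathbb{C}^2)^{\otimes V}=\bigoplus_\ell\Sym^\ell(\mathbb{C}^2)\otimes\mathcal{M}_\ell,
\qquad H=\bigoplus_\ell 1\otimes h_\ell,
\end{equation}
where \(M\) acts on the first factors only. With \(w(\ell)=\Tr e^{-\beta h_\ell}\), the length equals \(\ell\) in the Gibbs state with probability proportional to \((\ell+1)w(\ell)\).

By a \emph{probe} we mean an operator \(X=\sum_ia_i\sigma_i\) with all \(a_i\geq0\). Put \(Z(z)=\Tr e^{-\beta H+zX^3}\), which is an even function, and \(\chi_\beta(X)=(\log Z)''(0)\). In an eigenbasis of \(H\) with Gibbs probabilities \(p_u\), Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\chi_\beta(X)=\sum_{u,v}|X^3_{uv}|^2\int_0^1p_u^tp_v^{1-t}\,dt.
\end{equation}
Hence \(\chi_\beta(X)\leq\|X^3\|^2\), and the pairs \(u,v\) whose energies differ by at least \(\Delta\) contribute at most \(2\|X^3\|^2/(\beta\Delta)\). We will twice need the following Gaussian bound, whose proof is that of Newman~\cite{newman}.

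\begin{lemma}\label{lem:gauss}
For every finite ferromagnet, every probe \(X\) and every real \(z\), we have \(Z(z)\leq Z(0)\exp(\chi_\beta(X)z^2/2)\).
\end{lemma}

\begin{proof}
The Lee--Yang theorem for Heisenberg ferromagnets~\cite{asano,sf} states that \(\Tr\exp(-\beta H+\sum_iz_i\sigma_i^3)\neq0\) when all \(z_i\) have positive real part. By Hurwitz's theorem and evenness, all zeros of \(Z\) are purely imaginary. As \(Z\) is even and of exponential type, Hadamard's theorem gives \(Z(z)=Z(0)\prod_k(1+z^2/y_k^2)\) with \(y_k\) real. Comparing second derivatives, \(\sum_ky_k^{-2}=\chi_\beta(X)/2\), and the bound follows.
\end{proof}

Given a finite ferromagnet \(H\) and a probe \(X\), take \(n\) disjoint copies \((H_{(a)},X_{(a)})\) and set
\[
H^{[n]}=\sum_{a=1}^nH_{(a)}-\frac1n\sum_{a<b}X_{(a)}\cdot X_{(b)}.
\]
This is a finite ferromagnet with \(N=n|V|\) spins. The next lemma says that the single number \(\beta\chi_\beta(X)\) decides whether its length is of order \(N\).

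\begin{lemma}\label{lem:meanfield}
Let \(\ell\) be the length in the Gibbs state of \(H^{[n]}\), and let \(n\to\infty\).
\begin{enumerate}
\item[(i)] If \(\beta\chi_\beta(X)>1\), then there is \(\delta>0\) such that \(\ell\geq\delta N\) with probability tending to one.
\item[(ii)] If \(\beta\chi_\beta(X)<1\) for all \(\beta\) in a compact set \(\mathcal{D}\subseteq[0,\infty)\), then \(\ell/N\to0\) in probability, uniformly on \(\mathcal{D}\).
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall the description of mean field limits from~\cite{fsv}. Let \(\beta_n\to\beta\), and consider the Gibbs states of \(H^{[n]}\) at \(\beta_n\). By St{\o}rmer's theorem~\cite{stormer}, every subsequential limit of these states has the form \(\int\rho^{\otimes\infty}\,d\nu(\rho)\), where \(\rho\) ranges over states of one copy. Let
\[
\Phi(\rho)=-\Tr\rho\log\rho-\beta\rho(H)+\tfrac{\beta}{2}|\rho(X)|^2.
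\]
Product trial states give \(\liminf n^{-1}\log\Tr e^{-\beta_nH^{[n]}}\geq\max\Phi\). Since entropy is subadditive and mean entropy is affine, the upper limit along the subsequence is at most \(\int\Phi\,d\nu\). So \(\nu\) is carried by the maximizers of \(\Phi\). The moments of \(M\cdot M/n^2\) converge along the subsequence to those of \(|\rho(M)|^2\) under \(\nu\), and hence \(\ell/n\) converges in law to \(|\rho(M)|\).

If \(\beta=0\), the only maximizer is the normalized trace, for which \(\rho(M)=0\). Let \(\beta>0\). Writing \(|\rho(X)|^2/2=\max_{b\in\mathbb{R}^3}(b\cdot\rho(X)-|b|^2/2)\), we see that every maximizer is the Gibbs state \(\rho_b\) of \(H-b\cdot X\) for some \(b\) which maximizes
\[
\log Z(\beta|b|)-\beta|b|^2/2.
\]
If \(\beta\chi_\beta(X)<1\), then Lemma~\ref{lem:gauss} forces \(b=0\), and \(\rho_0(M)=0\). This proves (ii).

If \(\beta\chi_\beta(X)>1\), the maximizing \(b\) form a compact set which does not contain \(0\). For (i), it is thus enough to show that \(\rho_b(M)\neq0\) when \(b\neq0\). Take \(b\) along the positive third axis. Rotating \(b\) rotates \(\rho_b(M)\), and differentiating in the angle gives
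\[
\rho_b(M^3)=\frac{\beta|b|}{Z(\beta|b|)}\int_0^1\Tr\bigl[M^1e^{-t\beta(H-b\cdot X)}X^1e^{-(1-t)\beta(H-b\cdot X)}\bigr]\,dt.
\]
In the standard basis, all four matrices have nonnegative entries and the two exponentials have positive diagonals. Since \(\Tr M^1X^1>0\), the integral is positive.
\end{proof}

We next make the effect of Example~\ref{ex:third} set in at a temperature of our choice, by attaching the spin \(o\) to a Curie--Weiss magnet.

\begin{lemma}\label{lem:drop}
Let \(t,\eta>0\), and let \(\mathcal{D}\) be a finite subset of \((0,\infty)\setminus\{t\}\). Then there is a finite ferromagnet with a spin \(o\) such that, for \(\beta\in\mathcal{D}\),
\[
|\chi_\beta(\sigma_o)-1|<\eta\quad\text{if }\beta<t,
\qquad\text{and}\qquad
|\chi_\beta(\sigma_o)-\tfrac13|<\eta\quad\text{if }\beta>t.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:meanfield} to a single spin with the probe \(t^{-1/2}\sigma\). This gives ferromagnets on \(n\) spins, with total spin \(M\) and length \(\ell\), such that for \(\beta\in\mathcal{D}\) we have \(\ell/n\to0\) in probability if \(\beta<t\), and \(\ell\geq\delta n\) with probability tending to one if \(\beta>t\). Add a spin \(o\) and the term \(-(B/n)\,\sigma_o\cdot M\), where \(B>0\). By~\eqref{eq:decomp}, \(\chi_\beta(\sigma_o)\) is an average of the corresponding quantities \(\chi(\ell)\) for this term alone, acting on \(\mathbb{C}^2\otimes\Sym^\ell(\mathbb{C}^2)\). The term has norm at most \(3B\), so the two statements about \(\ell\) also hold for the weights in this average.

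The operator \(\sigma_o\cdot M\) has the eigenvalues \(\ell\) and \(-\ell-2\), with multiplicities \(\ell+2\) and \(\ell\). There are thus two energy levels, at distance \(\Delta=2B(\ell+1)/n\). If \(\ell/n\to0\), then \(\Delta\to0\), and \(\chi(\ell)\to1\) by~\eqref{eq:duhamel}. The lower level is a multiplet of length \(\ell+1\), on which \(\sigma_o^3\) compresses to \((\sigma_o^3+M^3)/(\ell+1)\). For \(\ell\geq\delta n\), formula~\eqref{eq:duhamel} therefore gives
\[
\chi(\ell)=\frac{\ell+3}{3(\ell+1)}+O\Bigl(\frac1{\beta B\delta}\Bigr).
\]
It remains to take first \(B\) and then \(n\) large.
\end{proof}

\begin{proposition}\label{prop:switch}
Let \(\beta_1,\dots,\beta_s\) and \(I\) be as in Theorem~\ref{thm:pattern}. Then there are \(\delta>0\) and a sequence of finite ferromagnets, with \(N\to\infty\) spins, such that at \(\beta_i\) we have \(\ell\geq\delta N\) with probability tending to one if \(i\in I\), and \(\ell/N\to0\) in probability if \(i\notin I\).
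\end{proposition}

\begin{proof}
Put \(\gamma_i=(1+\varepsilon)/\beta_i\) for \(i\in I\) and \(\gamma_i=(1-\varepsilon)/\beta_i\) otherwise, with \(\varepsilon>0\) so small that \(\gamma_1>\dots>\gamma_s>\gamma_1/3\). The numbers
\[
\alpha_k=\tfrac32(\gamma_k-\gamma_{k+1})\quad(k<s),\qquad\alpha_s=\tfrac12(3\gamma_s-\gamma_1)
\]
are then positive, and \(\frac13\sum_{k<i}\alpha_k+\sum_{k\geq i}\alpha_k=\gamma_i\) for every \(i\). Choose \(t_k\in(\beta_k,\beta_{k+1})\) for \(k<s\), and \(t_s>\beta_s\). Let \(H\) be the disjoint union of the ferromagnets which Lemma~\ref{lem:drop} gives for \(t_1,\dots,t_s\), with distinguished spins \(o_k\), and let \(X=\sum_k\sqrt{\alpha_k}\,\sigma_{o_k}\). Then \(\chi_{\beta_i}(X)=\sum_k\alpha_k\chi_{\beta_i}(\sigma_{o_k})\) is within \(\eta\sum_k\alpha_k\) of \(\gamma_i\). For small \(\eta\), it follows that \(\beta_i\chi_{\beta_i}(X)>1\) for \(i\in I\) and \(\beta_i\chi_{\beta_i}(X)<1\) for \(i\notin I\). Now apply Lemma~\ref{lem:meanfield}.
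\end{proof}

\section{The lattice model and its cycles}\label{sec:lattice}

Let \((H_N)\) be a sequence of finite ferromagnets, indexed by their numbers of spins \(N\to\infty\), and let \(A>0\). At each \(x\in\Z^d\), place a \emph{hub} of \(N\) spins, every two of which are coupled with a large strength \(J_N\). This strength depends only on \(N\) and is specified below. On each edge \(e\) of \(\Z^d\), place a \emph{link}, which is a copy of \(H_N\). We say that the link \(e\) is \emph{attached} to the hubs at its endpoints, and for each such hub \(x\) we add the term
\begin{equation}\label{eq:outer}
-\frac{A}{2N^2}\,M_x\cdot M_e,
\end{equation}
where \(M_x\) and \(M_e\) are the total spins of the hub and the link. Grouping each hub with the \(d\) links leaving it in the positive directions, we get a periodic ferromagnet \(\mathcal{L}(H_N,A)\) with \(|F|=(d+1)N\). The following proposition transfers the results of Section~\ref{sec:finite} to this model.

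\begin{proposition}\label{prop:transfer}
Let \(d\geq3\), and let \(\ell\) be the length in the Gibbs state of \(H_N\).
\begin{enumerate}
\item[(i)] Let \(\beta>0\) and \(0<\delta\leq1\), and suppose that at \(\beta\) we have \(\ell\geq\delta N\) with probability tending to one. If \(A\geq A_0(d,\beta,\delta)\), then \(\mathcal{L}(H_N,A)\) is ordered at \(\beta\) for all large \(N\).
\item[(ii)] Suppose that \(\ell/N\to0\) in probability, uniformly for \(\beta\) in a bounded set \(\mathcal{D}\). Then for every \(A\) and all large \(N\), the model \(\mathcal{L}(H_N,A)\) is paramagnetic at every \(\beta\in\mathcal{D}\).
\end{enumerate}
\end{proposition}

We prove (ii) in this section and (i) in Section~\ref{sec:order}. Both proofs use the cycle representation of T\'oth~\cite{toth}, in its form for higher spins~\cite{nachtergaele}. For any finite ferromagnet, \(e^{-\beta H}\) is a constant multiple of \(\E U_\pi\). Here \(\pi\) is the \emph{stirring permutation}, obtained by transposing each pair \(\{i,j\}\) at the times of an independent Poisson process of rate \(2\beta J_{ij}\) on \([0,1]\).

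The stirring permutation of a hub becomes uniform as \(\beta J_N\to\infty\). We fix \(J_N\) so large that for all \(\beta\geq1/N\), its law dominates \(1-2^{-N}/N\) times the uniform law. It can then be sampled by first declaring the hub \emph{faulty} with probability \(2^{-N}/N\), in such a way that a hub which is not faulty gets a uniform permutation. For \(\beta<1/N\), we declare all hubs faulty.

Fix a cube \(\Lambda\), and call the hubs and links in \(\Lambda\times F\) \emph{cells}. A \emph{picture} consists of the following data, whose joint law we denote by \(\BB\). All choices are made independently, given the earlier ones.
\begin{itemize}
\item Each link \(e\) gets \(\ell_e\) \emph{slots}, where \(\ell_e\) has law proportional to the weight \(w\) of \(H_N\), and a uniform permutation \(\kappa_e\) of these slots.
\item Each hub \(x\) has its \(N\) spins as slots, numbered \(1,\dots,N\). It is declared faulty or not and gets its stirring permutation \(\kappa_x\) as above.
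\item Whenever \(e\) is attached to \(x\), each pair consisting of a slot of \(x\) and a slot of \(e\) gets a Poisson process of \emph{marks} on \([0,1]\), with rate \(\beta A/N^2\).
\end{itemize}
Let \(\varphi\) be the time ordered product of the transpositions given by the marks, let \(\kappa\) be the product of the permutations of all cells, and put \(\pi=\kappa\varphi\).

The Hamiltonian of each cell commutes with all the terms~\eqref{eq:outer}, and the average of \(U_{\kappa_e}\) is the projection onto \(\Sym^{\ell_e}(\mathbb{C}^2)\). Applying~\eqref{eq:decomp} to each link, we get
\begin{equation}\label{eq:rep}
\Tr\bigl[O\,e^{-\beta H_\Lambda}\bigr]=\mathrm{const}\cdot\E_\BB\Tr[O\,U_\pi]
\end{equation}
for every \(O\) in the algebra generated by the hub spins and the operators \(M_e\). On the right, each slot carries a spin \(1/2\), and \(M_e\) is the total spin of the slots of \(e\). If \(O\) is diagonal, then \(\Tr[O\,U_\pi]\) is its sum over the \(\pm1\) configurations that are constant on the cycles of \(\pi\).

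Let \(P\) be a set of hub slots, which we call \emph{pins}. A cycle of \(\pi\), and each slot on it, is \emph{free} if the cycle avoids \(P\), and \emph{tied} otherwise. Let \(n_P(\pi)\) be the number of free cycles, and let \(\PP_P\) be the probability measure proportional to \(2^{n_P(\pi)}\BB\), with expectation \(\E_P\). Adding a mark multiplies \(\pi\) by a transposition, which splits one cycle or merges two. Therefore
\begin{equation}\label{eq:insert}
\text{adding a mark changes \(n_P(\pi)\) by at most one.}
\end{equation}

The \emph{local data} at a hub \(x\) consist of \(\kappa_x\), whether \(x\) is faulty, and the lengths, permutations and marks of all links attached to \(x\). Hubs which are not neighbours have disjoint local data. We compare their law with the measure \(\QQ\) proportional to \(2^{n_P(\kappa)}\BB\). Under \(\QQ\), the cells are independent and the marks are Poisson given the lengths. Moreover, a hub is faulty with probability at most \(1/N\) if \(\beta\geq1/N\), and \(\ell_e\) has the Gibbs law of the length of \(H_N\), since \(2^{\#\text{cycles}}\) has mean \(\ell+1\) for a uniform permutation of \(\ell\) points.

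\begin{lemma}\label{lem:local}
For every \(P\) and every event \(\mathcal{A}\) determined by the local data at \(x\),
\[
\PP_P(\mathcal{A}\mid\text{the rest of the picture})\leq e^{8d\beta A}\,\QQ(\mathcal{A})^{1/2}.
\]
\end{lemma}

\begin{proof}
The density of \(\PP_P\) with respect to \(\QQ\) is proportional to \(R=2^{n_P(\pi)-n_P(\kappa)}\). Let \(\xi\) be the number of marks in the local data. If these marks are erased, then \(\pi\) and \(\kappa\) agree on \(x\) and on its links, so the resulting value of \(R\) does not depend on the local data. By~\eqref{eq:insert}, the conditional probability is thus at most \(\E_\QQ[2^\xi1_{\mathcal{A}}]/\E_\QQ2^{-\xi}\). Given the lengths, \(\xi\) is Poisson under \(\QQ\) with mean at most \(4d\beta A\). Hence \(\E_\QQ4^\xi\leq e^{12d\beta A}\) and \(\E_\QQ2^{-\xi}\geq e^{-2d\beta A}\), and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

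\begin{proof}[Proof of Proposition~\ref{prop:transfer}(ii)]
Take \(P=\emptyset\), and call a hub \emph{active} if its local data contain a mark. This has \(\QQ\)-probability at most \(4d\beta A\,\E_\QQ[\ell_e/N]\), which tends to zero uniformly on \(\mathcal{D}\). By Lemma~\ref{lem:local}, for large \(N\), any \(k\) hubs of which no two are neighbours are all active with probability at most \((2de)^{-2k}\). A self-avoiding path with \(n\) steps contains at least \(n/2\) sites of the same parity. So two sites \(x\neq y\) are joined by a path of active hubs with probability at most \(e^{-|x-y|_1}\).

Now consider spins \((x,a)\) and \((y,b)\) with \(x\neq y\). They lie in different cells. If one of them lies in a link \(e\), then tracing out \(\mathcal{M}_{\ell}\) in~\eqref{eq:decomp} against \(e^{-\beta h_\ell}/w(\ell)\) turns its \(\sigma^3\) into \(\lambda(\ell)M_e^3\), by the Wigner--Eckart theorem, where \(|\lambda(\ell)|\ell\leq1\). We can therefore use~\eqref{eq:rep}. Given the picture, the cycles carry independent fair signs. The conditional correlation is thus at most one in absolute value, and it vanishes unless some cycle meets both cells. In that case \(x\) and \(y\) are joined by a path of active hubs. Hence
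\[
\bigl|\langle\sigma^3_{(x,a)}\sigma^3_{(y,b)}\rangle_{\Lambda,\beta}\bigr|\leq e^{-|x-y|_1}.
\]
Since \(M\) commutes with \(H_\Lambda\), we get \(\chi_\beta(M)=\langle(M^3)^2\rangle_{\Lambda,\beta}\leq C|\Lambda|\) with \(C\) independent of \(\Lambda\). Lemma~\ref{lem:gauss} gives \(\psi(\beta,h)\leq\psi(\beta,0)+Ch^2/2\). As \(\psi\) is even and convex in \(h\), this means that \(m^*(\beta)=0\).
\end{proof}

\section{Pins and return probabilities}\label{sec:pins}

The two lemmas of this section adapt Propositions~3.1 and~4.3 of~\cite{oai1} to our model. Throughout, \(E\) and \(S\) are disjoint sets of hub slots, \(S\neq\emptyset\) and \(P=E\cup S\). For \(i\in P\), let \(\tau(i)\) be the first element of \(P\) in the sequence \(\pi(i),\pi^2(i),\dots\). Then \(\tau\) is a permutation of \(P\), and we define the \emph{return probability}
\[
r(E,S)=\frac1{|S|}\sum_{i\in S}\PP_P(\tau(i)\in S).
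\]

A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. We use three facts, all of which can be found in~\cite{bbl}. First, identifying two variables, differentiating, or setting a variable to zero turns a stable polynomial into one that is stable or zero. Second, a stable multi-affine polynomial remains stable when some of its variables are permuted by a stirring permutation and the result is averaged. Third, if \(Y\) is a random set for which \(\E\prod_{k\in Y}v_k\) is stable, then \(\PP(S\subseteq Y)\leq\prod_{k\in S}\PP(k\in Y)\).

\begin{lemma}\label{lem:pin}
We have \(\PP_E(\text{all slots of \(S\) are free})\leq(2r(E,S))^{|S|}\).
\end{lemma}

Stability is in general destroyed by mixing, so the random lengths of the links need some care. We avoid them by returning to the original spins.

\begin{proof}
The event in question is \(\{\tau(S)=S\}\). Since \(n_P\leq n_E\leq n_P+|S|\), we have \(\PP_E\leq2^{|S|}\PP_P\). By the third fact and the inequality of arithmetic and geometric means, it is enough to show that \(\E_P\prod_{k\in\tau(S)}v_k\) is stable. This polynomial is obtained from
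\[
G(u,v)=\E_P\prod_{i\in P}(u_i+v_{\tau(i)})
\]
by differentiating in \(u_i\) for all \(i\in E\) and then setting \(u=0\). So we only need to show that \(G\) is stable.

Let \(O\) be the product over \(i\in P\) of the rank one matrices \((1,u_i)^{\mathsf T}(v_i,1)\), each acting on the spin \(i\). Computing the trace one cycle at a time, we find \(\Tr[O\,U_\pi]=2^{n_P(\pi)}\prod_{i\in P}(u_i+v_{\tau(i)})\). By~\eqref{eq:rep}, \(G\) is a positive multiple of \(\Tr[O\,e^{-\beta H_\Lambda}]\). Consequently, it is also a positive multiple of
\begin{equation}\label{eq:plain}
\E\Bigl[2^{n_P(\tilde\pi)}\prod_{i\in P}(u_i+v_{\tilde\tau(i)})\Bigr],
\end{equation}
where \(\tilde\pi\) is the stirring permutation of \(H_\Lambda\) on all of \(\Lambda\times F\), and \(\tilde\tau\) is defined from \(\tilde\pi\) as \(\tau\) is from \(\pi\).

By the second fact, \(\E\prod_{i\in\Lambda\times F}(u_i+v_{\tilde\pi(i)})\) is stable. For a spin \(k\notin P\), set \(u_k=v_k=t\) and take the coefficient of \(t\). This preserves stability by the first fact. In the term of a given permutation, it removes \(k\) from its cycle, and it produces a factor \(2\) if \(k\) was a fixed point. Doing this for all \(k\notin P\) gives~\eqref{eq:plain}.
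\end{proof}

To estimate \(r(E,S)\), we express it through a function of small Dirichlet energy. The \emph{nodes} of a picture are the links, the hubs which are not faulty, and the individual slots of the faulty hubs. For a slot \(i\), let \(i^-\) be the node containing \(i\), and let \(i^+\) be the node containing \(\pi(i)\).

\begin{lemma}\label{lem:chain}
Under \(\PP_P\), there is a random function \(g\) from the nodes to \([0,1]\), vanishing on the nodes contained in \(E\), such that
\begin{equation}\label{eq:return}
r(E,S)=\frac1{|S|}\sum_{i\in S}\E_P\,g(i^+)
\end{equation}
and, almost surely,
\begin{equation}\label{eq:energy}
\sum_{i\text{ tied}}\bigl(g(i^-)-g(i^+)\bigr)^2+2\sum_{i\in P}g(i^-)g(i^+)\leq2|S|.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the lengths, the marks, the faulty hubs and their permutations, the set of free slots, and the restriction of \(\pi\) to that set. This determines the set \(\Omega\) of tied slots, the nodes \(i^+\), and the weight \(2^{n_P(\pi)}\). For each node \(a\) independently, choose a uniform bijection from \(\{i\in\Omega:i^+=a\}\) to \(\Omega\cap a\). Together these form a permutation of \(\Omega\). Let \(\Pi\) be its matrix, with \(\Pi_{ik}=1\) if \(i\) is mapped to \(k\). The conditional law of \(\pi\) on \(\Omega\) is the law of this permutation given the event \(\mathcal{T}\) that all its cycles meet \(P\).

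Let \(\bar\Pi\) be the mean of \(\Pi\), without conditioning on \(\mathcal{T}\). The mean of any minor of \(\Pi\) equals the corresponding minor of \(\bar\Pi\). Indeed, a minor is either identically zero or, up to sign, a product of minors from the independent blocks. Within one block, a minor of size at least two has mean zero, as one sees by exchanging two rows, and the same minor of \(\bar\Pi\) vanishes because its rows are equal.

Put \(W=\Omega\setminus P\). For \(i,k\in P\), we have
\[
\det(1-\Pi_{WW})=1_{\mathcal{T}},\qquad
\det\begin{pmatrix}1-\Pi_{WW}&-\Pi_{Wk}\\ \Pi_{iW}&\Pi_{ik}\end{pmatrix}=1_{\mathcal{T}}\,1_{\{\tau(i)=k\}}.
\]
Off \(\mathcal{T}\), this holds because the rows along a cycle in \(W\) sum to zero. On \(\mathcal{T}\), the matrix \(\Pi_{WW}\) is nilpotent, and it follows by taking a Schur complement. Both determinants are linear combinations of minors of \(\Pi\). Taking means, we find that \(1-\bar\Pi_{WW}\) is invertible, and that the conditional probability of \(\{\tau(i)=k\}\) is
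\begin{equation}\label{eq:schur}
\bar\Pi_{ik}+\bar\Pi_{iW}(1-\bar\Pi_{WW})^{-1}\bar\Pi_{Wk}.
\end{equation}

For \(i\in\Omega\), let \(f(i)\) be the probability that the Markov chain with transition matrix \(\bar\Pi\), started at \(i\), is in \(S\) at the first time \(t\geq0\) at which it is in \(P\). Let \(g(a)\) be the average of \(f\) over \(\Omega\cap a\), or zero if this set is empty. Then \(\bar\Pi f(i)=g(i^+)\), so summing~\eqref{eq:schur} over \(k\in S\) gives~\eqref{eq:return}. Furthermore, \(f(i)=g(i^+)\) on \(W\), \(f=1_S\) on \(P\), and \(\sum_{i\in\Omega}g(i^-)(g(i^-)-f(i))=0\). Hence
\[
\sum_{i\in\Omega}g(i^-)\bigl(g(i^-)-g(i^+)\bigr)=\sum_{i\in P}g(i^-)\bigl(1_S(i)-g(i^+)\bigr).
\]
As \(\pi\) permutes \(\Omega\), the left side equals \(\frac12\sum_{i\in\Omega}(g(i^-)-g(i^+))^2\). This proves~\eqref{eq:energy}.
\end{proof}

\section{A Hardy inequality with random obstacles}\label{sec:hardy}

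The estimate~\eqref{eq:energy} will control the gradient of \(g\) only away from a random set of bad hubs. We now show that this suffices to make \(g\) small on most of a sparse set. This is the only place where \(d\geq3\) is used.

Fix \(L=64d\cdot18^d\), and measure distances in the supremum norm. A finite set \(T\subseteq\Z^d\) is \emph{sparse} if for every \(k\geq0\), each subset of \(T\) with diameter less than \(2L^k\) has at most \(2^k\) elements. Subsets of sparse sets are sparse, and a sparse set contains no two neighbours.

\begin{lemma}\label{lem:hardy}
For \(d\geq3\), there are constants \(C_1,C_2\geq1\) with the following property. Let \(\mathcal{B}\subseteq\Z^d\) be a random set such that \(\PP(T\subseteq\mathcal{B})\leq p^{|T|}\) for all sparse \(T\). Then there is a set \(\mathcal{C}\subseteq\Z^d\setminus\mathcal{B}\), determined by \(\mathcal{B}\), such that
\begin{enumerate}
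\item[(i)] \(\PP(x\notin\mathcal{C})\leq C_1p\) for every \(x\), and
\item[(ii)] for every sparse \(T\) and every finitely supported \(g\colon\Z^d\to\mathbb{R}\),
\[
\sum_{x\in T\cap\mathcal{C}}g(x)^2\leq C_2\sum_{\{x,y\}\colon x\sim y,\ x,y\notin\mathcal{B}}(g(x)-g(y))^2.
\]
\end{enumerate}
\end{lemma}

For (i) we count embedded binary trees, as in the renormalization scheme of~\cite{sznitman}. For (ii) we average \(g\) over larger and larger boxes, leaving out the slabs which meet an obstacle.

\begin{proof}
For \(z\in\Z^d\), let \(W(z)=\{y:|y-Lz|\leq L\}\). Each point lies in at most \(3^d\) of these windows. Call \(z\) \emph{\(0\)-bad} if \(z\in\mathcal{B}\), and \emph{\((k+1)\)-bad} if \(W(z)\) contains two \(k\)-bad points at distance at least \(6\). A point which is not \(k\)-bad is \emph{\(k\)-good}. For \(x\in\Z^d\), put \(x_k=\lfloor x/L^k\rfloor\), so that \(x_k\in W(x_{k+1})\). Let \(\mathcal{C}\) be the set of those \(x\) for which, for every \(k\geq0\), all points of \(W(x_{k+1})\) are \(k\)-good.

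Define families of sets by \(\mathcal{F}_0(z)=\{\{z\}\}\) and
\[
\mathcal{F}_{k+1}(z)=\{T\cup T':T\in\mathcal{F}_k(y),\ T'\in\mathcal{F}_k(y'),\ y,y'\in W(z),\ |y-y'|\geq6\}.
\]
By induction, each member of \(\mathcal{F}_k(z)\) lies within distance \(2L^k\) of \(L^kz\). The sets \(T\) and \(T'\) above are therefore at distance at least \(2L^k\), and it follows that the members of \(\mathcal{F}_k(z)\) are sparse sets of size \(2^k\). With \(\Gamma=(2L+1)^{2d}\), there are at most \(\Gamma^{2^k-1}\) of them. If \(z\) is \(k\)-bad, then one of them is contained in \(\mathcal{B}\), and this has probability at most \((\Gamma p)^{2^k}\). If \(\Gamma p\leq1/2\), we get
\[
\PP(x\notin\mathcal{C})\leq\Gamma\sum_{k\geq0}(\Gamma p)^{2^k}\leq2\Gamma^2p.
\]
The last bound is trivial if \(\Gamma p>1/2\), so (i) holds with \(C_1=2\Gamma^2\).

We turn to (ii). If \(z\) is \((k+1)\)-good, then each coordinate takes at most six values on the \(k\)-bad points of \(W(z)\). Deleting these values, in every coordinate, leaves a product set \(G_k(z)\subseteq W(z)\) whose sides have at least \(L\) elements. Every axis parallel line of \(W(z)\) through a point of \(G_k(z)\) consists of \(k\)-good points. Define \(g_k\) on the \(k\)-good points by letting \(g_0=g\) and letting \(g_{k+1}(z)\) be the average of \(g_k\) over \(G_k(z)\). Let \(\mathcal{E}_k\) be the sum of \((g_k(y)-g_k(y'))^2\) over pairs of \(k\)-good neighbours, and let \(\mathcal{E}_k(z)\) be the same sum restricted to \(W(z)\).

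Let \(v(z)\) be the variance of \(g_k\) under the uniform measure on \(G_k(z)\). For a product measure, the variance is at most the sum over directions of the mean variance along a line. There are at least \(L^{d-1}\) lines in each direction. On each of them, the variance is at most \(2L\) times the sum of the squared increments along the full line in \(W(z)\). Thus
\[
v(z)\leq2L^{2-d}\mathcal{E}_k(z).
\]
If \(z\) and \(z'\) are \((k+1)\)-good neighbours, then \(G_k(z)\cap G_k(z')\) is a product set whose sides have at least \(L-11\geq L/2\) elements. It therefore makes up at least a fraction \(6^{-d}\) of each of the two sets. Comparing both averages with the average over the intersection, we obtain
\[
(g_{k+1}(z)-g_{k+1}(z'))^2\leq2\cdot6^d\,(v(z)+v(z')).
\]
Summing over pairs gives \(\mathcal{E}_{k+1}\leq8d\cdot18^dL^{2-d}\mathcal{E}_k\leq\mathcal{E}_k/8\).

If \(x\in\mathcal{C}\), then any two points of \(W(x_{k+1})\) are joined inside this window by a \(k\)-good path of length at most \(2dL\). Hence \((g_k(x_k)-g_{k+1}(x_{k+1}))^2\leq2dL\,\mathcal{E}_k(x_{k+1})\). At most \(2^{k+1}\) points of a sparse set \(T\) have the same \(x_{k+1}\), so
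\[
\sum_{x\in T\cap\mathcal{C}}\bigl(g_k(x_k)-g_{k+1}(x_{k+1})\bigr)^2\leq2^{k+1}\cdot2dL\cdot3^d\mathcal{E}_k\leq4dL\,3^d\,4^{-k}\mathcal{E}_0.
\]
Finally, \(\sum_z|g_{k+1}(z)|\leq(3/L)^d\sum_y|g_k(y)|\), so \(g_k\to0\) uniformly. The triangle inequality in \(\ell^2(T\cap\mathcal{C})\) now gives (ii), with \(C_2=16dL\,3^d\).
\end{proof}

\section{A proof of Proposition~\ref{prop:transfer}(i)}\label{sec:order}

Let \(\beta\) and \(\delta\) be as in the proposition, and set
\[
c=\frac{\delta}{65d},\qquad p=\frac{c}{8C_1},\qquad q=\Bigl(\frac p6\Bigr)^3.
\]
Fix an integer \(j\) with \(2^{-j}\leq q\) and \(j^{-1/2}\leq cq/4\). Put \(K=\beta A\delta/8\), and choose \(A_0\) so that \(A\geq A_0\) implies
\begin{equation}\label{eq:K}
K\geq j+2,\qquad\frac{3d}{K}\leq\frac{cq}{8},\qquad\Bigl(\frac{4C_2j}{K}\Bigr)^{1/2}\leq\frac c8.
\end{equation}
We keep \(A\geq A_0\) fixed from now on. A hub \(x\in\Lambda\) is \emph{regular} if
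\begin{enumerate}
\item[(a)] it is not faulty, and \(\ell_e\geq\delta N\) for every link \(e\) attached to it,
\item[(b)] no slot of \(x\) or of an attached link is involved in two marks, and the slots \(1,\dots,j+1\) of \(x\) are involved in none, and
\item[(c)] for every attached link \(e\), the number of marks between \(x\) and \(e\) lies in \([2K,32K/\delta]\).
\end{enumerate}
For a slot \(i\) of a regular hub \(x\), we have \(i^+=x\) if \(i\) is unmarked, and \(i^+=e\) if \(i\) shares a mark with a slot of \(e\). A hub is \emph{thin} if it is regular and at least \(K\) of its marked slots are free. It is \emph{bad} if it is irregular or thin. Freeness always refers to the pins of the measure being used. We first deal with the irregular hubs.

\begin{lemma}\label{lem:irregular}
If \(N\) is large enough, then for every \(\Lambda\), every set \(P\) of pins and every sparse \(T\subseteq\Lambda\),
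\[
\PP_P(\text{all hubs in \(T\) are irregular})\leq(cq/4)^{|T|}.
\]
\end{lemma}

\begin{proof}
Regularity of \(x\) is determined by the local data at \(x\), and these are disjoint for the hubs in \(T\). It is thus enough to bound by \(cq/4\) the conditional probability that \(x\) is irregular, given the rest of the picture.

The \(\QQ\)-probability that (a) fails tends to zero, by the assumption on \(H_N\). Given (a), the marks have bounded mean number and involve uniformly chosen slots, so (b) fails with \(\QQ\)-probability \(O(1/N)\). By Lemma~\ref{lem:local}, the conditional probability that (a) or (b) fails is at most \(cq/8\) for large \(N\), uniformly in \(\Lambda\) and \(P\).

Next, condition on everything except the marks between \(x\) and one attached link \(e\), and assume that \(\ell_e\geq\delta N\). Under \(\BB\), the number of these marks is Poisson with mean \(\mu=\beta A\ell_e/N\in[8K,8K/\delta]\). By~\eqref{eq:insert}, its conditional probabilities \(p_k\) under \(\PP_P\) satisfy
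\[
\frac{\mu/2}{k+1}\leq\frac{p_{k+1}}{p_k}\leq\frac{2\mu}{k+1}.
\]
It is therefore stochastically between Poisson variables with means \(\mu/2\) and \(2\mu\). By Chebyshev's inequality, it lies outside \([\mu/4,4\mu]\subseteq[2K,32K/\delta]\) with probability at most \(9/\mu\). Summing over the attached links gives at most \(3d/K\leq cq/8\).
\end{proof}

Fix such an \(N\). Thinness concerns the marked slots, which are random, while Lemma~\ref{lem:pin} concerns prescribed slots. The next lemma connects the two.

\begin{lemma}\label{lem:thin}
Let \(T\subseteq\Lambda\), and let \(E\) be a set of pins with at most \(j\) elements in each hub of \(T\). Let \(S\) be a nonempty set, disjoint from \(E\), chosen among the slots \(1,\dots,j+1\) of the hubs in \(T\). Then
\[
\PP_E(\text{all hubs in \(T\) are thin})\leq\bigl(2r(E,S)/c\bigr)^{|S|}.
\]
\end{lemma}

\begin{proof}
Condition on the lengths, the marks and the set of faulty hubs, and assume that all hubs in \(T\) are regular. For each \(x\in T\), delete from the cycles of \(\kappa_x\) the slots which are neither marked nor in \(E\). These slots are fixed by \(\varphi\), so the effect on \(\pi\) is to delete them from its cycles. Condition also on the reduced permutations and on the permutations of all other cells. This determines which of the remaining slots are free, and hence which hubs in \(T\) are thin.

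Now put the deleted slots back one at a time, starting with those of \(S\). If a hub currently has \(n\) slots, then under \(\BB\) the next slot is inserted immediately before any given one of them, or becomes a fixed point, with equal probabilities and independently of all other steps. In the first case it joins the \(\pi\)-cycle of the chosen slot, and \(n_E(\pi)\) is unchanged. In the second case \(n_E(\pi)\) increases by one. The steps are therefore independent under \(\PP_E\) as well, and each insertion of the first kind has probability \(1/(n+2)\). No step affects whether an earlier slot is free.

A thin hub starts with \(n\leq64dK/\delta+j\) slots, of which at least \(K\) are free. If the first \(t\) slots put back into it are free, then the next one is free with probability at least
\[
\frac{K+t}{n+t+2}\geq\frac{K}{n+2}\geq c.
\]
Thus \(\PP_E(\text{all slots of \(S\) are free})\geq c^{|S|}\,\PP_E(\text{all hubs in \(T\) are thin})\), and Lemma~\ref{lem:pin} gives the claim.
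\end{proof}

Let \(\partial\Lambda\) be the set of sites in \(\Lambda\) with a neighbour outside \(\Lambda\), and let \(\Lambda^\circ=\Lambda\setminus\partial\Lambda\). For \(D\subseteq\Lambda^\circ\), let \(P(D)\) consist of all slots of the hubs in \(\partial\Lambda\) and the slots \(1,\dots,j\) of the hubs in \(D\). Write \(\mathcal{B}\subseteq\Lambda\) for the set of bad hubs. The following is the main estimate of this section.

\begin{lemma}\label{lem:induction}
For every \(D\subseteq\Lambda^\circ\) and every sparse \(T\), we have \(\PP_{P(D)}(T\subseteq\mathcal{B})\leq p^{|T|}\).
\end{lemma}

\begin{proof}
We use downward induction, so assume that the lemma holds for all subsets of \(\Lambda^\circ\) which strictly contain \(D\). Put \(E=P(D)\). We claim that
\begin{equation}\label{eq:thin}
\PP_E(\text{all hubs in \(T\) are thin})\leq q^{|T|}
\end{equation}
whenever \(T\) is a nonempty sparse subset of \(D\) or of \(\Lambda^\circ\setminus D\).

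Suppose first that \(T\subseteq D\). Let \(S\) consist of slot \(j+1\) of each hub in \(T\), and let \(g\) be given by Lemma~\ref{lem:chain}. A regular hub \(x\in T\) has at least \(j\) pins \(i\) with \(i^-=i^+=x\). By~\eqref{eq:energy}, the sum of \(g(x)^2\) over these hubs is at most \(|T|/j\). Now~\eqref{eq:return}, Lemma~\ref{lem:irregular} and the Cauchy--Schwarz inequality give
\[
r(E,S)\leq cq/4+j^{-1/2}\leq cq/2,
\]
and~\eqref{eq:thin} follows from Lemma~\ref{lem:thin}.

Suppose next that \(T\subseteq\Lambda^\circ\setminus D\). Let \(S\) consist of the slots \(1,\dots,j\) of each hub in \(T\), so that \(E\cup S=P(D\cup T)\). By the induction hypothesis, Lemma~\ref{lem:hardy} applies to \(\mathcal{B}\) under \(\PP_{E\cup S}\), and gives a set \(\mathcal{C}\). Let \(g\) be given by Lemma~\ref{lem:chain}, and regard its values on hubs as a function on \(\Z^d\), equal to zero at faulty hubs and outside \(\Lambda\). This function also vanishes on \(\partial\Lambda\).

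Consider neighbours \(x,y\notin\mathcal{B}\). If one of them is outside \(\Lambda\), then \(g(x)=g(y)=0\). Otherwise, let \(e\) be the link between them. As both hubs are regular and neither is thin, each has at least \(K\) tied slots \(i\) with \(i^+=e\). Using
\[
(g(x)-g(y))^2\leq2(g(x)-g(e))^2+2(g(y)-g(e))^2
\]
together with Lemma~\ref{lem:hardy}(ii) and~\eqref{eq:energy}, we get
\[
\sum_{x\in T\cap\mathcal{C}}g(x)^2\leq\frac{2C_2}{K}\sum_{i\text{ tied}}\bigl(g(i^-)-g(i^+)\bigr)^2\leq\frac{4C_2j}{K}\,|T|.
\]
A hub \(x\in T\cap\mathcal{C}\) is regular, so \(i^+=x\) for its slots \(i\in S\). By~\eqref{eq:return}, Lemma~\ref{lem:hardy}(i) and~\eqref{eq:K},
\[
r(E,S)\leq C_1p+\Bigl(\frac{4C_2j}{K}\Bigr)^{1/2}\leq\frac c4.
\]
Lemma~\ref{lem:thin} now bounds the left side of~\eqref{eq:thin} by \(2^{-j|T|}\leq q^{|T|}\). This proves the claim.

Finally, let \(T\) be any nonempty sparse set. Hubs in \(\partial\Lambda\) are never thin. So if \(T\subseteq\mathcal{B}\), then \(T\) has a subset of size at least \(|T|/3\) which consists only of irregular hubs, or only of thin hubs in \(D\), or only of thin hubs in \(\Lambda^\circ\setminus D\). By Lemma~\ref{lem:irregular} and~\eqref{eq:thin},
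\[
\PP_E(T\subseteq\mathcal{B})\leq3\cdot2^{|T|}q^{|T|/3}\leq p^{|T|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}(i)]
Let \(P=P(\emptyset)\), and let \(Y\) be the number of tied slots. A hub which is not bad has a tied slot, so Lemma~\ref{lem:induction} gives \(\E_PY\geq(1-p)|\Lambda|\geq|\Lambda|/2\). Let \(h>0\), and apply~\eqref{eq:rep} to \(O=e^{hM^3}\). A cycle of length \(k\) contributes the factor \(2\cosh(hk)\), which we bound below by \(2\) if the cycle is free and by \(e^{hk}\) if it is tied. Since \(n_P\geq n_\emptyset-|P|\), Jensen's inequality gives
\[
\frac{\Tr e^{-\beta H_\Lambda+hM^3}}{\Tr e^{-\beta H_\Lambda}}
\geq\frac{\E_\BB\bigl[2^{n_P(\pi)}e^{hY}\bigr]}{\E_\BB\,2^{n_\emptyset(\pi)}}
\geq2^{-N|\partial\Lambda|}\,e^{h|\Lambda|/2}.
\]
As \(N\) does not depend on \(\Lambda\), we conclude that \(\psi(\beta,h)-\psi(\beta,0)\geq h/2\). Hence \(m^*(\beta)\geq1/2\).
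\end{proof}

\section{Proofs of Theorems~\ref{thm:pattern} and~\ref{thm:bonds}}\label{sec:proofs}

It only remains to insert the finite ferromagnets of Section~\ref{sec:finite} into Proposition~\ref{prop:transfer}.

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Take \((H_N)\) and \(\delta\leq1\) from Proposition~\ref{prop:switch}, and fix \(A>0\) such that \(A\geq A_0(d,\beta_i,\delta)\) for all \(i\in I\). By Proposition~\ref{prop:transfer}, the model \(\mathcal{L}(H_N,A)\) has the required properties when \(N\) is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bonds}]
Choose \(a>0\) with \(1<a^2<3/\theta\). By Example~\ref{ex:third}, there is a finite ferromagnet \(H'\) on a complete graph, with a spin \(o\), such that \(\theta a^2\chi_\beta(\sigma_o)<1\) for all \(\beta\geq1/3\). Let \(X=a\sigma_o\). For \(\beta<1/3\), we have \(\beta\chi_\beta(X)\leq a^2/3<1\). So for \(H'\), we have \(\beta\chi_\beta(X)<1\) on all of \([0,\theta]\). Let \(H=0\) on the same spins. For \(H\), we have \(\chi_1(X)=a^2>1\).

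By Lemma~\ref{lem:meanfield} and Proposition~\ref{prop:transfer}, we can choose \(A\) and then \(n\) so that \(J=\mathcal{L}(H^{[n]},A)\) is ordered at \(\beta=1\), while \(J'=\mathcal{L}((H')^{[n]},A)\) is paramagnetic on \((0,\theta]\). The second model is obtained from the first by adding the bonds of the copies of \(H'\).
\end{proof}

\begin{remark}
Our examples have a large period and a large range. They show that the uniqueness of the Curie temperature cannot follow from the signs of the couplings and periodicity alone. They do not decide whether it is unique for the model with equal nearest neighbour couplings on \(\Z^d\).
\end{remark}

\begin{remark}
The number three in both theorems comes from Example~\ref{ex:third}. We do not know whether it is optimal, that is, whether a periodic ferromagnet which is ordered at \(\beta\) must be ordered at every \(\beta'>3\beta\).
\end{remark}

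\end{document}
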